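\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[centering,width=6in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[Small common tiling functions from a shared face]{Small common tiling functions from a shared face}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lai recently proved that, for $d\ge2$, there are $N$ lattices of volume $1$ in $\R^d$, any two meeting only at the origin, with a nonnegative common tiling function whose support has diameter $O(N^{1/d})$. This matches a lower bound of Kolountzakis and Wolff. We give a short proof in which the lattices and the function are explicit, all dimensions are treated at once, and no Fourier analysis is used. The lattices have fundamental domains with a common face, and the function is the convolution of this face with $N$ short segments. The same construction gives a short proof of Lai's approximation theorem for plane lattices, with the finiteness assumption on the set of volumes removed.
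\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Steinhaus problem}
Steinhaus asked whether a single subset of the plane can tile by translation with every rotated copy of $\Z^2$. Jackson and Mauldin \cite{JM} showed that it can, if the set is not required to be measurable. In dimensions $d\ge3$, Kolountzakis and Wolff \cite{KW} ruled out measurable solutions. This note concerns a variant with finitely many lattices, in which the tile may be a function.

\subsection{Lattices and tiling functions}
By a lattice we mean a set $\Lambda=B\Z^d$ with $B\in\mathrm{GL}(d,\R)$. Its volume is $|\det B|$. A measurable set $P$ is a fundamental domain of $\Lambda$ if the sets $P+\lambda$, $\lambda\in\Lambda$, partition $\R^d$. A function $f\in L^1(\R^d)$ \emph{tiles with} $\Lambda$ if
\[
\sum_{\lambda\in\Lambda}f(x-\lambda)
\]
equals a nonzero constant for almost every $x$. We write $e_1,\dots,e_d$ for the standard basis, $|v|$ for the Euclidean length of a vector, $|P|$ for the Lebesgue measure of a set, and $\|A\|_\infty$ for the largest absolute value of an entry of a matrix.

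\subsection{Common tiles for finitely many lattices}
Up to null sets, two lattices of equal volume always share a fundamental domain, by a theorem of Han and Wang \cite{HW}. Grepstad and Kolountzakis \cite{GK} showed that it can be taken bounded. For three lattices a common fundamental domain need not exist \cite{K97}.

A common tiling function, by contrast, always exists. If $D_i$ is a fundamental domain of $\Lambda_i$, then
\begin{equation}\label{eq:conv}
\mathbf 1_{D_1}*\cdots*\mathbf 1_{D_N}
\end{equation}
tiles with each of $\Lambda_1,\dots,\Lambda_N$. For lattices of volume $1$, the support of \eqref{eq:conv} has diameter at least a constant times $N$. Kolountzakis and Wolff \cite{KW} observed this, and they proved a much smaller lower bound for general tiles: if the lattices have volume $1$ and
\begin{equation}\label{eq:trivial}
\Lambda_i\cap\Lambda_j=\{0\}\qquad(i\ne j),
\end{equation}
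then every common tiling function $f$ satisfies
\begin{equation}\label{eq:lower}
\diam\supp f\ge c_dN^{1/d},
\end{equation}
where $c_d>0$ depends only on $d$. Kolountzakis and Papageorgiou \cite[Question 1]{KP} asked whether diameter $o(N)$ is possible under \eqref{eq:trivial}. Lai \cite{Lai} answered this by showing that the order in \eqref{eq:lower} is attained.

\subsection{Main results}
Our purpose is to give a simpler proof of Lai's theorem \cite[Theorem 1.1]{Lai}. We state it with the constant that the proof provides.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $N\ge2$. There are lattices $\Lambda_1,\dots,\Lambda_N\subseteq\R^d$ of volume $1$ satisfying \eqref{eq:trivial}, and a nonnegative $f\in L^1(\R^d)$ that tiles with each of them, such that
\[
\diam\supp f\le\bigl(\sqrt{d-1}+\sqrt2\bigr)N^{1/d}.
\]
\end{theorem}

The proof rests on two observations. First, if the $D_i$ in \eqref{eq:conv} are thin parallelepipeds standing on the same face, then that face has to enter the convolution only once. Second, a parallelepiped remains a fundamental domain when the columns of its tiling are slid along themselves, and one fixed irrational slide gives \eqref{eq:trivial} for all pairs at once.

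The idea of convolving one large factor with $N$ small ones, attached to short lattice vectors with the same first coordinate, is Lai's \cite[Lemma 2.5]{Lai}. In \cite{Lai} it is carried out in the plane, using dual lattices and zeros of Fourier transforms. The planar example is then rescaled and lifted to $\R^d$, and \eqref{eq:trivial} is secured by two inductive choices of generic parameters, one for the plane and one for the lift. The observations above replace all of these steps. As in \cite{Lai}, the lattices become thin as $N$ grows, so we do not address the version of the question in \cite{KP} for lattices with uniformly bounded fundamental domains.

The individual tools are familiar. Using a shared convolution factor only once appears, for two lattices on the line, in a remark in \cite[\S2.1]{KP}. Sliding columns is classical in the study of cube tilings. Our function is a box spline, and the proof that it tiles is the usual proof that box splines form a partition of unity \cite{BHR}. All that we need is proved below.

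The same construction also yields Lai's second theorem, in the following form.

\begin{theorem}\label{thm:plane}
Let $A_1,\dots,A_N\in\mathrm{GL}(2,\R)$, let $V=\sum_i|\det A_i|$, and let $\varepsilon>0$. There are $B_i\in\mathrm{GL}(2,\R)$ and $C_i\in\mathrm{SL}(2,\Z)$ with
\[
\det B_i=\det A_i,\qquad \|B_i-A_iC_i\|_\infty\le\varepsilon\qquad(1\le i\le N),
\]
such that the lattices $\Lambda_i=B_i\Z^2$ satisfy \eqref{eq:trivial} and have a nonnegative common tiling function $f\in L^1(\R^2)$ with
\[
\diam\supp f\le(1+\sqrt2)\sqrt V.
\]
\end{theorem}

The bound is $O(\sqrt N)$ whenever the volumes $|\det A_i|$ are bounded above. This contains \cite[Theorem 1.2]{Lai}, where they lie in a fixed finite set.

\section{The Proof of Theorem \ref{thm:main}}

Write $\R^d=\R\times\R^{d-1}$. Given $\rho>0$, a vector $v\in\R^d$ with nonzero first coordinate, and $\theta\in\R^{d-1}$, put
\[
\Lambda_\rho(v,\theta)=\bigl\{(k+\langle\theta,m\rangle)v+(0,\rho m):\ k\in\Z,\ m\in\Z^{d-1}\bigr\}.
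\]
This is the lattice with basis $v,\ \rho e_2+\theta_1v,\ \dots,\ \rho e_d+\theta_{d-1}v$. Its volume is therefore $\rho^{d-1}|\langle v,e_1\rangle|$.

\subsection{The tiling function}

\begin{lemma}\label{lem:face}
Let $\rho>0$, and let $v_1,\dots,v_N\in\R^d$ have nonzero first coordinates. There is a nonnegative $f\in L^1(\R^d)$ that tiles with $\Lambda_\rho(v_i,\theta)$ for every $i$ and every $\theta\in\R^{d-1}$, and satisfies
\[
\diam\supp f\le\rho\sqrt{d-1}+\sum_{i=1}^N|v_i|.
\]
\end{lemma}

\begin{proof}
Let $F=\{0\}\times[0,\rho)^{d-1}$ and $P_i=F+[0,1)v_i$. Then $P_i$ is a fundamental domain of $\Lambda_\rho(v_i,\theta)$. Indeed, each point of $\R^d$ is uniquely of the form $sv_i+(0,\rho y)$. Subtracting the lattice point indexed by $(k,m)$ moves it into $P_i$ exactly when
\[
y-m\in[0,1)^{d-1}\quad\text{and}\quad s-\langle\theta,m\rangle-k\in[0,1).
\]
The first condition determines $m$, and the second then determines $k$.

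Let $\sigma$ and $\mu_i$ be the uniform probability measures on $F$ and on the segment $[0,1)v_i$. Then $\sigma*\mu_i$ is the uniform probability measure on $P_i$. Hence
\[
\sigma*\mu_1*\cdots*\mu_N
\]
has a density $f\ge0$, and for each $i$ we have $f=|P_i|^{-1}\mathbf 1_{P_i}*\nu_i$, where the probability measure $\nu_i$ is the convolution of the $\mu_j$ with $j\ne i$. By Tonelli's theorem, for almost every $x$,
\[
\sum_{\lambda\in\Lambda_\rho(v_i,\theta)}f(x-\lambda)
=\frac1{|P_i|}\int\sum_{\lambda\in\Lambda_\rho(v_i,\theta)}\mathbf 1_{P_i}(x-u-\lambda)\,d\nu_i(u)=\frac1{|P_i|}.
\]
Finally, $f$ is supported in $\overline F+[0,1]v_1+\dots+[0,1]v_N$, which gives the bound on the diameter.
\end{proof}

\subsection{The lattices}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take
\[
\rho=N^{1/d},\qquad v_i=\frac\rho N\Bigl(e_1+\frac iNe_2\Bigr),\qquad \theta=\bigl(2^{1/d},2^{2/d},\dots,2^{(d-1)/d}\bigr),
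\]
and let $\Lambda_i=\Lambda_\rho(v_i,\theta)$ for $1\le i\le N$. Each $\Lambda_i$ has volume $\rho^d/N=1$. Since $|v_i|\le\sqrt2\,\rho/N$, Lemma \ref{lem:face} gives a nonnegative common tiling function whose support has diameter at most $(\sqrt{d-1}+\sqrt2)\rho$.

It remains to check \eqref{eq:trivial}. The polynomial $X^d-2$ is irreducible over $\Q$, so the map $(k,m)\mapsto k+\langle\theta,m\rangle$ is injective on $\Z\times\Z^{d-1}$. Suppose that $i\ne j$ and
\[
(k+\langle\theta,m\rangle)v_i+(0,\rho m)=(k'+\langle\theta,m'\rangle)v_j+(0,\rho m').
\]
The vectors $v_i$ and $v_j$ have the same first coordinate, so comparing first coordinates gives $(k,m)=(k',m')$. The equation now reads $(k+\langle\theta,m\rangle)(v_i-v_j)=0$. As $v_i\ne v_j$, injectivity gives $(k,m)=(0,0)$, and the common point is the origin.
\end{proof}

\section{The Proof of Theorem \ref{thm:plane}}

We approximate each $A_i\Z^2$ by a lattice to which Lemma \ref{lem:face} applies. Two devices are taken from \cite[Section 3]{Lai}: a change of basis that divides the approximation error by a large integer, and the avoidance of countably many parameter values.

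\begin{proof}[Proof of Theorem \ref{thm:plane}]
Put $\rho=\sqrt V$ and $r_i=\det A_i/\rho$. For $|t|<1$ and $\theta\in\R$, let
\[
v_i(t)=r_i(1,t)^T,\qquad M_i(t,\theta)=\bigl(v_i(t),\ \rho e_2+\theta v_i(t)\bigr),
\]
where matrices are listed by columns. Then
\[
\det M_i(t,\theta)=\det A_i,\qquad M_i(t,\theta)\Z^2=\Lambda_\rho(v_i(t),\theta),\qquad |v_i(t)|\le\sqrt2\,|r_i|.
\]

\textbf{Step 1}: For each $i$ we find $U_i,C_i\in\mathrm{SL}(2,\Z)$ and $(t,\theta)\in(-1,1)\times\R$ with
\begin{equation}\label{eq:close}
\|M_i(t,\theta)U_i-A_iC_i\|_\infty<\varepsilon.
\end{equation}

The open cone $A_i^{-1}\{z:|z_2|<|z_1|\}$ contains an integer vector with coprime coordinates, and this vector is the first column of some $C\in\mathrm{SL}(2,\Z)$. Write $A_iC=(x,y)$, so that $|x_2|<|x_1|$. After adding a large integer multiple of the first column of $C$ to the second, we may assume that $|y_1|-|y_2|>\rho$.

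For a large integer $n$, the vector $z=y+x/n$ also satisfies $|z_1|-|z_2|>\rho$. Thus $t=(z_2-\rho)/z_1$ lies in $(-1,1)$. Put $v=v_i(t)$ and $w=z-v/n$. Then
\[
\det(v,w)=\det(v,z)=r_i(z_2-tz_1)=r_i\rho=\det(v,\rho e_2).
\]
So $w=\rho e_2+\theta v$ for some $\theta$, that is, $(v,w)=M_i(t,\theta)$. With $U_i=\left(\begin{smallmatrix}1&0\\ n&1\end{smallmatrix}\right)$ and $C_i=CU_i$, we get
\[
M_i(t,\theta)U_i-A_iC_i=(v+nw,\ w)-(x+ny,\ y)=\Bigl(0,\ \frac{x-v}{n}\Bigr).
\]
Since $|v|\le\sqrt2\,|r_i|$, this gives \eqref{eq:close} when $n$ is large enough.

\textbf{Step 2}: We adjust the parameters to obtain \eqref{eq:trivial}.

Keep $U_i$ and $C_i$ fixed. By continuity, \eqref{eq:close} holds on a nonempty open rectangle $I_i\times J_i\subseteq(-1,1)\times\R$. We pick $(t_i,\theta_i)\in I_i\times J_i$ for $i=1,\dots,N$ in turn, and set
\[
B_i=M_i(t_i,\theta_i)U_i,\qquad \Lambda_i=B_i\Z^2=\Lambda_\rho(v_i(t_i),\theta_i).
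\]
At stage $i$, the set $E=\bigcup_{j<i}\Lambda_j\setminus\{0\}$ is countable. We can therefore choose $t_i\in I_i$ so that the line $\R v_i(t_i)$ misses $E$. Then the points
\[
(k+m\theta)v_i(t_i)+m\rho e_2,\qquad k,m\in\Z,
\]
with $m=0$ avoid $E$ for every $\theta$. Each point with $m\ne0$ depends injectively on $\theta$, so only countably many $\theta$ place one of these points in $E$. Any other $\theta_i\in J_i$ gives $\Lambda_i\cap E=\varnothing$.

\textbf{Step 3}: We apply Lemma \ref{lem:face} to the vectors $v_i(t_i)$.

It provides a nonnegative $f\in L^1(\R^2)$ that tiles with every $\Lambda_i$ and satisfies
\[
\diam\supp f\le\rho+\sqrt2\sum_{i=1}^N|r_i|=(1+\sqrt2)\sqrt V.\qedhere
\]
\end{proof}

\end{document}
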